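\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A noisy voter with a bounded number of opinions\\ determines every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous time noisy voter model with $q$ opinions runs on an unknown graph, and only one vertex is watched. We prove that there is an absolute constant $q_0$ such that, for every $q\geq q_0$ and every value of the noise, these observations distinguish between any two non-isomorphic connected locally finite rooted graphs, finite or infinite. Three opinions suffice to distinguish between all rooted trees, and to tell any finite graph from any infinite one.
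\end{abstract}

\section{Introduction}

How much of a graph can be learned by watching a random process on it locally? The problem goes back to Benjamini and Lov\'asz~\cite{BL}. The return times of a random walk reveal part of the spectrum, but they do not determine even a tree~\cite{BKL}. If the vertices receive random colours and the walk reports the colours it sees, then reconstructing all graphs on $n$ vertices requires $\omega(n^{4/3})$ colours~\cite{Nguyen}.

Benjamini, Helman Tov and Zhukovskii~\cite{BHZ} proposed that an interacting process should do much better. For the synchronous noisy voter model with two opinions, they conjectured that the opinions of one vertex distinguish between any two finite graphs other than stars. They confirmed this within several graph families, and for almost all pairs of graphs at almost all values of the noise. They also asked whether any exceptions exist in continuous time. We show that there are none once the number of opinions exceeds an absolute constant.

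Let $G$ be a connected locally finite simple graph with at least two vertices, let $\varepsilon\in(0,1)$, and let the opinions be $0,1,\ldots,q-1$. In the continuous time {\it noisy voter model (NVM)}~\cite{GM,CL}, every vertex has an independent Poisson clock of rate 1. When its clock rings, the vertex takes a uniformly random opinion with probability $\varepsilon$, and otherwise copies a uniformly random neighbour. The initial opinions are arbitrary. We observe the opinion $X_t(u)$ of a root $u$. Following~\cite{BHZ}, we call $(G,u)$ and $(G',u')$ {\it distinguishable} if there are tests, based on the observations up to time $t$, whose error probabilities on both graphs tend to $0$ as $t\to\infty$.

\begin{theorem}\label{th:main}
There is an absolute constant $q_0$ such that, for every $q\geq q_0$ and every $\varepsilon\in(0,1)$, any two non-isomorphic connected locally finite rooted graphs are distinguishable.
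\end{theorem}

The constant does not depend on the sizes of the graphs, on their degrees or on the noise. It is very large, and we do not settle the case $q=2$ of the question in~\cite{BHZ}. For small $q$ we prove the following, which also shows that the noise need not be known.

\begin{theorem}\label{th:three}
Let $q\geq3$. Suppose that $(G,u)$ with noise $\varepsilon$ and $(G',u')$ with noise $\varepsilon'$ are not distinguishable. Then $\varepsilon=\varepsilon'$, and the spheres of each radius around $u$ and $u'$ have equal sizes. If both graphs are trees, then $(G,u)\cong(G',u')$.
\end{theorem}

Both theorems are proved in Section~\ref{sc:obs}, where Theorem~\ref{th:main} is reduced to a statement about graph isomorphism. Let $V,V'$ be finite sets of equal size, and let $z$ be a signed measure on the bijections $\pi:V\to V'$. For colourings $\chi$ of $V$ and $\chi'$ of $V'$, not necessarily proper, let $\chi\to\chi'$ be the event $\{\pi:\chi'\circ\pi=\chi\}$. Given graphs on $V$ and $V'$, call $z$ {\it $q$-admissible} if its total mass is non-zero and $z(\chi\to\chi')=0$ for all $q$-colourings in which some colour class consists of two vertices, adjacent in one graph and non-adjacent in the other.

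\begin{theorem}\label{th:iso}
There is an absolute constant $q$ such that two finite graphs with a $q$-admissible measure are isomorphic.
\end{theorem}

The proof is given in Sections~\ref{sc:pseudo} and~\ref{sc:swaps}. Linear relaxations of isomorphism that follow individually labelled vertices need a linear number of labels~\cite{CFI,GO}. Here there are only $q^n$ colourings, far too few to store an ordering of $n$ vertices. Our way around this is a renormalisation. We spend a bounded number of colours to encode the graph by disjoint pairs of its vertices, and regard each pair as a vertex of a smaller structure. A pair carries $q^2$ colours, which repays what was spent. Related uses of a bounded amount of information per vertex appear in Goldberg's $2^{O(n)}$ isomorphism algorithm~\cite{Goldberg} and in the colouring games of Egrot and Hirsch~\cite{EH}. We do not use their results.

\section{From observations to signed measures}\label{sc:obs}

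For vertices and for sets we write $v\to v'$ and $X\to X'$ for the events $\pi(v)=v'$ and $\pi(X)=X'$. Commas denote intersections. Two simple facts are used throughout the paper.
\begin{itemize}
\item {\it Extension.} If $z(E)\neq0$, then any vertex, set or colouring on one side has a counterpart on the other side such that $E$, intersected with the corresponding event, still has non-zero measure. Indeed, these events partition $E$.
\item {\it Counting.} Suppose that all row and column sums of a matrix equal the same non-zero number, that rows and columns have types, and that non-zero entries only join equal types. Then each type has as many rows as columns. To see this, sum the entries of its block in two ways.
\end{itemize}

For a function $f$ of a colouring $x$, put $(e_v^{ab}f)(x)=I(x_v=a)f(x^{v,b})$, where $x^{v,b}$ is $x$ with the colour of $v$ changed to $b$. A product of such operators describes successive changes, read from left to right. We use Schur--Weyl duality~\cite{GW} in the following form. If $|V|=|V'|$ and a matrix $W$, indexed by the $q$-colourings of $V$ and $V'$, satisfies
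\begin{equation}\label{eq:SW}
\Big(\sum_{v\in V}e_v^{ab}\Big)W=W\Big(\sum_{v\in V'}e_v^{ab}\Big)\qquad\text{for all }a,b,
\end{equation}
then $W(\chi,\chi')=z(\chi\to\chi')$ for some signed measure $z$.

We return to the NVM. Traced backwards in time, an opinion follows a random walk until the first noise update, which comes after an exponential time of rate $\varepsilon$. Extending the clocks to negative times therefore gives a stationary version of the model. Its marginal $\mu$ gives positive probability to every pattern on a finite set. Fix times $s_1,\ldots,s_m$ and opinions $a_1,\ldots,a_m$, and let $\zeta_i=I(X_{i+s_j}(u)=a_j\text{ for all }j)$. The backward construction shows that ${\sf E}\zeta_i$ tends to the stationary probability of this pattern, and that $\mathrm{cov}(\zeta_i,\zeta_j)=O(e^{-\varepsilon|i-j|})$. As in~\cite{BHZ}, Chebyshev's inequality gives convergence in probability of $\frac1t\sum_{i\leq t}\zeta_i$. Hence two rooted graphs are distinguishable unless their stationary observations have the same law.

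Let $S_k$ and $B_k$ be the sphere and the ball of radius $k$ around the root. The {\it weight} of a finite set $X$ is the sum of $1/\deg v$ over the ordered pairs $(v,w)$ of adjacent vertices of $X$.

\begin{lemma}\label{lm:control}
Let $q\geq3$, and suppose that the stationary observations on $(G,u)$ with noise $\varepsilon$ and on $(G',u')$ with noise $\varepsilon'$ have the same law. Then $\varepsilon=\varepsilon'$ and $|S_j|=|S'_j|$ for all $j$. Moreover, for every $k$ there is a signed measure $z$ of mass $1$ on the sphere-preserving bijections $B_k\to B'_k$ with the following property. If $z(\chi\to\chi')\neq0$ for $(q-1)$-colourings $\chi,\chi'$, then corresponding colour classes have equal weights.
\end{lemma}

We first derive the theorems from this lemma.

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:three}}

Suppose that the graphs are not distinguishable, fix $k$, and take $z$ from Lemma~\ref{lm:control}. A pair has positive weight exactly when it is an edge, so $z$ is $(q-1)$-admissible for the graphs induced on the balls. Attach $|B_k|+1$ new leaves to each root, and extend every bijection by one fixed matching of the new leaves. Since the bijections send $u$ to $u'$, the measure remains admissible. For large $q$, Theorem~\ref{th:iso} gives an isomorphism, which sends $u$ to $u'$ because of their degrees. Thus the rooted balls of every radius are isomorphic, and K\H onig's lemma proves Theorem~\ref{th:main}.

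For Theorem~\ref{th:three} it remains to consider two trees. Let $P,P'$ be the paths from the roots to $v\in S_j$ and $v'\in S'_j$. We show by downward induction on $j\leq k$ that, if $z(P\to P')\neq0$, then the subtrees of the balls below $v$ and $v'$ are isomorphic. This is trivial for $j=k$. For $j<k$, consider the matrix $z(P\cup\{w\}\to P'\cup\{w'\})$, where $w\in S_{j+1}$ and $w'\in S'_{j+1}$. Its row and column sums equal $z(P\to P')$. For a non-zero entry, comparing weights shows that $w$ is a child of $v$ if and only if $w'$ is a child of $v'$. In that case their subtrees are isomorphic by induction. Counting completes the step, and the case $j=0$ together with K\H onig's lemma finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lm:control}}

Passing from equal laws to an intertwining matrix is classical for hidden Markov chains~\cite{IAK}. The way we spread control from one site is reminiscent of quantum control~\cite{BBBG}.

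Put $\theta=1-\varepsilon$. On functions of finitely many opinions, the generator is
$$
L=\sum_v\sum_{a\neq b}\rho_v^b\,(e_v^{ab}-e_v^{aa}),\qquad
\rho_v^b(x)=\frac{\varepsilon}{q}+\theta\,\frac{|\{w\sim v:x_w=b\}|}{\deg v}.
$$
We identify functions with multiplication operators. Let $\mathcal A$ be the unital algebra of pairs generated by $(L,L')$ and all $(e_u^{aa},e_{u'}^{aa})$. Differentiating the finite-dimensional distributions of the observations in the time increments at zero, starting from the last increment, gives
\begin{equation}\label{eq:moments}
\mu(P1)=\mu'(P'1)\qquad\text{for all }(P,P')\in\mathcal A.
\end{equation}
An operator defined by the same formula on both graphs is {\it available} if the resulting pair lies in $\mathcal A$. By polynomial interpolation, any function of finitely many available functions is available. By \eqref{eq:moments}, an available function has the same range on both graphs. If $D$ is a tuple of available functions, then $I(D=\alpha)\,L\,I(D=\beta)$ is available. So the part of $L$ formed by the transitions that change $D$ in a prescribed way is available.

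Let $\Pi_k$ be the indicator that no vertex of $B_{k-1}$ has opinion $0$, with $\Pi_0=1$, and put
$$
J_k^{ab}=\sum_{v\in S_k}e_v^{ab},\qquad F_k^{ab}=\sum_{v\in S_k}\rho_v^be_v^{ab}.
$$
We prove by induction that $\Pi_k$ and all $\Pi_kJ_k^{ab}$ are available. This makes $\Pi_kF_k^{ab}$ available for $a\neq b$ as well, since it consists of the transitions that replace an $a$ by a $b$ in the opinion counts of $S_k$.

\medskip
1. {\it The root.} For distinct $a,b,c$ we have $e_u^{aa}Le_u^{bb}=\rho_u^be_u^{ab}$. Multiplying along the cycles $a,b,a$ and $a,b,c,a$ gives the functions $e_u^{aa}\rho_u^a\rho_u^b$ and $e_u^{aa}\rho_u^a\rho_u^b\rho_u^c$. Their ratio shows that $e_u^{aa}\rho_u^c$ is available. Its least positive value is $\varepsilon/q$, so $\varepsilon=\varepsilon'$. Dividing $\rho_u^ce_u^{ac}$ by it gives $e_u^{ac}$.

\medskip
2. {\it From $S_k$ to $S_{k+1}$.} Let $\Lambda_c=\Pi_kI(J_k^{cc}=0)$ and $\Lambda=\max_c\Lambda_c$. These are available, and $\Pi_{k+1}=\Lambda_0$. For every invertible $q\times q$ matrix $g$, the operator $\Pi_kg^{\otimes S_k}$ is available. Indeed, for elementary $g$ it is the finite sum $\Pi_k\exp(tJ_k^{ab})$, and for diagonal $g$ it is a function of the opinion counts. In particular, $\Pi_k\sigma_{bc}$ is available, where $\sigma_{bc}$ exchanges the opinions $b$ and $c$ throughout $S_k$.

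If $b$ is absent from $S_k$, then a vertex of $S_k$ that changes to $b$ can be found again and changed back. Hence
$$
\Lambda_b\sum_{a\neq b}F_k^{ab}J_k^{ba}=\Lambda_b\Big(\frac{\varepsilon|S_k|}{q}+\theta h^b\Big),\qquad
h^b(x)=\sum_{v\in S_k}\frac{|\{w\notin S_k:w\sim v,\ x_w=b\}|}{\deg v}.
$$
Conjugating by $\sigma_{bc}$ makes every $\Lambda_ch^b$ available, and therefore also $\Lambda h^b$. Among the transitions that keep the opinion counts of $S_{k-1}$ fixed, those that decrease $h^a$ and increase $h^b$ are exactly the changes from $a$ to $b$ in $S_{k+1}$. So $\Lambda F_{k+1}^{ab}$ is available for $a\neq b$.

It remains to remove the rates. The operator $K_c=\Pi_{k+1}\sigma_{bc}\Lambda F_{k+1}^{ab}\sigma_{bc}$ equals $\Pi_{k+1}F_{k+1}^{ab}$, except that, among the neighbours in $S_k$, its rates count opinion $c$ in place of $b$. Since $0$ is absent from $S_k$,
$$
\sum_c(K_c-K_0)=\theta\,\Pi_{k+1}\sum_{w\in S_{k+1}}\beta_we_w^{ab},\qquad
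\beta_w=\frac{|\{v\in S_k:v\sim w\}|}{\deg w}>0.
$$
For distinct $a,b,c$, the commutator of $\sum\beta_w^ie_w^{ac}$ and $\sum\beta_we_w^{cb}$ is $\sum\beta_w^{i+1}e_w^{ab}$. Choose a polynomial without constant term that equals $1$ at all the $\beta_w$ of both graphs. It shows that $\Pi_{k+1}J_{k+1}^{ab}$ is available for $a\neq b$. Commutators now give $\Pi_{k+1}(J_{k+1}^{aa}-J_{k+1}^{bb})$. The maximum of this function is $|S_{k+1}|$, so $|S_{k+1}|=|S'_{k+1}|$. As $\sum_aJ_{k+1}^{aa}=|S_{k+1}|$, each $\Pi_{k+1}J_{k+1}^{aa}$ is available too. This completes the induction.

\medskip
3. {\it The measure.} Multiply by the available indicator that $B_k$ contains no $0$ and $S_{k+1}$ contains only $0$. The operators $J_j^{ab}$, for $j\leq k$ and $a,b\neq0$, then act as matrices indexed by the $(q-1)$-colourings of $B_k$. So do the operators
$$
H^b=\frac1\theta\sum_{j\leq k}\Big(J_j^{b0}F_j^{0b}-\frac{\varepsilon}{q}J_j^{bb}\Big),\qquad b\neq0,
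$$
and $H^b$ is multiplication by the weight of the class of colour $b$.

Let $\delta,\delta'$ be the basis vectors of the colourings identically equal to $1$. For any polynomial $P$ in these matrices, multiply on both sides by the indicator of this colouring and apply \eqref{eq:moments}. The indicator has the same positive probability on both graphs, so $\langle\delta,P\delta\rangle=\langle\delta',P'\delta'\rangle$. Our family of matrices is closed under transposition. Hence $P'\delta'\mapsto P\delta$ is a well-defined isometry, and the orthogonal complement of its domain is invariant. Extending it by zero gives a matrix $W$ with $PW=WP'$ for all $P$, and $\langle\delta,W\delta'\rangle=1$. Schur--Weyl duality, applied to each sphere, gives $W(\chi,\chi')=z(\chi\to\chi')$ for a sphere-preserving $z$ of mass $1$. Finally, $H^bW=WH'^b$ is the assertion about weights. \qed

\section{Pseudo-isomorphisms}\label{sc:pseudo}

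In this section we prove a version of Theorem~\ref{th:iso} under a stronger hypothesis, in which the two vertices of a tested pair keep their identities. The induction needs objects more general than graphs.

A {\it structure} is a finite set $V$ whose ordered pairs carry {\it labels}
$$
c(v,w)=\big(I(v=w),c_0(v,w),c_0(w,v),c_0(v,v),c_0(w,w)\big),
$$
where $c_0$ is an arbitrary function. We say that $c$ {\it records} a quantity if it can be read off from the label by a rule that does not depend on the structure. A {\it $q$-pseudo-isomorphism} between $(V,c)$ and $(V',c')$ is a signed measure $z$ on bijections, of non-zero total mass, such that for all $q$-colourings $\chi,\chi'$ and all $v,w,v',w'$,
$$
z(\chi\to\chi',\,v\to v',\,w\to w')\neq0\quad\Longrightarrow\quad c(v,w)=c'(v',w').
$$

\begin{theorem}\label{th:pseudo}
There is an absolute constant $q_1$ such that $q_1$-pseudo-isomorphic structures are isomorphic.
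\end{theorem}

We use two operations on structures. To {\it add a colouring} $\kappa$, take $(c(v,w),\kappa(v))$ as the new $c_0$. To form the {\it refinement} $c^+$, let the new $c_0(v,w)$ list, for every finite sequence of labels $\gamma_1,\ldots,\gamma_\ell$, the number of walks $v=x_0,\ldots,x_\ell=w$ with $c(x_{i-1},x_i)=\gamma_i$. This is the walk refinement of~\cite{LPS}. It records $c(v,w)$ and the multiset $\{(c(v,x),c(x,w)):x\in V\}$. Thus a quantity defined by $k$ nested counts over a third vertex is recorded after $k$ refinements.

An {\it enrichment} is the result of a bounded number of refinements and additions of colourings with a bounded number of colours. Here ``bounded'' means bounded by an absolute constant.

Two vertices are {\it twins} if their transposition is an automorphism. This partitions $V$ into twin classes, and $c^+$ records whether two vertices are twins. A vertex $w$ {\it determines} $v\neq w$ if $v$ is the only $x$ with $c(w,x)=c(w,v)$.

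\begin{lemma}\label{lm:determine}
Every structure with at least two vertices and no three mutual twins has an enrichment in which every vertex is determined by another vertex.
\end{lemma}

We prove this in Sections~\ref{sc:hash} and~\ref{sc:determine}. The next lemma shows that an enrichment costs a constant factor in $q$, while merging pairs almost squares $q$.

\begin{lemma}\label{lm:ops}
Let $z$ be a $q$-pseudo-isomorphism between $(V,c)$ and $(V',c')$, where $q\geq3$.
\begin{enumerate}
\item It is a $(q-2)$-pseudo-isomorphism between the refinements.
\item For every colouring $\kappa$ with $C\leq q$ colours there are a colouring $\kappa'$ and a $\lfloor q/C\rfloor$-pseudo-isomorphism, supported on $\kappa\to\kappa'$, between the structures with these colourings added. It induces one between the substructures on any corresponding unions of colour classes.
\item Suppose that $z$ is supported on $A\to A'$, $B\to B'$, where $A\cap B=\varnothing$. Suppose that the pairs with labels in some set $\Gamma$ form the graphs of bijections $\varphi:A\to B$ and $\varphi':A'\to B'$. Then the substructures on $A$ and $A'$ are $q(q-2)$-pseudo-isomorphic.
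\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $E=\{\chi\to\chi',v\to v',w\to w'\}$ have non-zero measure, where $\chi,\chi'$ use $q-2$ colours. Then $E$ is described by a pair of $q$-colourings. Put $P(x,x')=z(E,x\to x')$, and let $Q_\gamma,Q'_\gamma$ be the indicator matrices of a label $\gamma$. Then
$$
(Q_\gamma P-PQ'_\gamma)(x,y')=\sum_{y,x'}\big[I(c(x,y)=\gamma)-I(c'(x',y')=\gamma)\big]\,z(E,x\to x',y\to y')=0.
$$
So $QP=PQ'$ for every product $Q$ of such matrices. The $(v,w')$ entry of this identity reads $Q(v,w)z(E)=z(E)Q'(v',w')$. The pairs $(w,v)$, $(v,v)$ and $(w,w)$ are treated in the same way.

2. Choose $\kappa'$ with $z(\kappa\to\kappa')\neq0$, and restrict $z$ to this event. For a substructure, push the measure forward under restriction of bijections.

3. Pushing forward, assume that $V=A\cup B$. Let $W(\chi,\chi')=z(\chi\to\chi')$ for $q$-colourings, and let $H=\sum_{a\in A}e_a^{ij}e_{\varphi(a)}^{kl}$. Then
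$$
(HW-WH')(\chi,\chi')=\sum\big[I(c(v,w)\in\Gamma)-I(c'(v',w')\in\Gamma)\big]\,
z\big(v\to v',\,w\to w',\,\chi'\pi=\chi\text{ off }\{v,w\}\big).
$$
The sum is over distinct $v,w$ of colours $i,k$ and distinct $v',w'$ of colours $j,l$. Every term vanishes by the definition of a pseudo-isomorphism, applied after recolouring $v,w$ by $j,l$.

Use $\varphi$ and $\varphi'$ to regard $q$-colourings of $V$ and $V'$ as $[q]^2$-colourings of $A$ and $A'$. The identities $HW=WH'$ are then exactly \eqref{eq:SW} for the colour set $[q]^2$. So $W$ comes from a signed measure $\tilde z$ on the bijections $A\to A'$, of the same total mass as $z$.

Suppose that $\tilde z(\chi\to\chi',v\to v',w\to w')\neq0$, where the colours lie in $[q-2]\times[q]$. Recolour $v,v'$ by $(q-1,1)$ and, if $w\neq v$, recolour $w,w'$ by $(q,1)$. This expresses the measure of the event as an entry of $W$. The corresponding event for $z$ forces $v\to v'$ and $w\to w'$, since $z$ is supported on $A\to A'$. Hence $c(v,w)=c'(v',w')$.
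\end{proof}

\subsection{Proof of Theorem~\ref{th:pseudo}}

We use induction on $|V|$, the case $|V|=1$ being immediate.

First keep only two vertices from each twin class of size greater than two, and call the remaining set $U$. Lemma~\ref{lm:ops} gives a pseudo-isomorphism between $(U,c^{++})$ and some $(U',c'^{++})$, where the refinements are computed in $V$ and $V'$. It suffices to show that these substructures are isomorphic. Indeed, $c^{++}$ records the twin relation and the sizes of the twin classes. So such an isomorphism extends, class by class, to an embedding of $(V,c)$ in $(V',c')$, which is onto since $|V|=|V'|$.

Twins in $U$ are also twins in $V$, because every deleted vertex has two twins in $U$. So Lemma~\ref{lm:determine} gives an enrichment $d$ of $(U,c^{++})$ in which every vertex is determined by another. Draw an arrow from $w$ to $v$ if $w$ determines $v$. Every vertex has an incoming arrow. Therefore each strongly connected component that no arrow enters from outside has at least two vertices. Choose two of them, $a$ and $\varphi(a)$, in each such component. This defines disjoint sets $A,B$ and a bijection $\varphi:A\to B$, and every vertex is reachable from $A$.

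Add the colouring with classes $A$, $B$ and the rest, and refine twice to get $d_1$. The first refinement records the arrows, and the second records reachability. A walk along arrows is specified by its start and its labels. Hence
\begin{equation}\label{eq:unique}
\text{if $v$ is reachable from $a$, then $v$ is the only $x$ with }d_1(a,x)=d_1(a,v).
\end{equation}
The graph of $\varphi$ consists of the pairs $(a,b)\in A\times B$ with $b$ reachable from $a$, so it is defined by a set of $d_1$-labels. Let $d_2=d_1^+$.

Parts 1 and 2 of Lemma~\ref{lm:ops} give corresponding $A',B',d'_1,d'_2$ and a $q'$-pseudo-isomorphism between $(U,d_2)$ and $(U',d'_2)$. Here $q'\geq q_1/C-C$ for an absolute constant $C$. The label $d_2(v,v)$ records how many pairs of $\varphi$ start and end at $v$. By extension, every label $d'_2(v',v')$ equals some $d_2(v,v)$. So the labels that define $\varphi$ also define a bijection $A'\to B'$.

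Choose $q_1$ so large that $q'(q'-2)\geq q_1$. By part 3 of Lemma~\ref{lm:ops} and induction, there is an isomorphism $f:(A,d_2)\to(A',d'_2)$.

For $v\in U$ choose $a_v\in A$ from which $v$ is reachable. By \eqref{eq:unique} and $d_2(a_v,a_v)=d'_2(fa_v,fa_v)$, there is a unique $F(v)\in U'$ with $d'_1(fa_v,F(v))=d_1(a_v,v)$. The walk $a_v,v,w,a_w$ has a counterpart from $fa_v$ to $fa_w$ with the same $d_1$-labels, whose middle vertices must be $F(v)$ and $F(w)$. Thus $d_1(v,w)=d'_1(F(v),F(w))$. Labels record equality and $|U|=|U'|$, so $F$ is the required isomorphism. \qed

\subsection{Separating vertices by colourings}\label{sc:hash}

We use the Lov\'asz local lemma~\cite{AS}. It says that finitely many events, depending on independent variables, can all be avoided if there are $x_E\in(0,1)$ with ${\sf P}(E)\leq x_E\prod(1-x_F)$, where the product is over the other events $F$ sharing a variable with $E$. In particular, this is possible if all probabilities are at most $p$, each event shares variables with at most $d$ others, and $ep(d+1)\leq1$.

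\begin{lemma}\label{lm:lll}
For every $s\in\mathbb N$ there is $C$ with the following property. Let $(f_i,g_i)$ be finitely many pairs of functions on a finite set $V$, and let the sets $D_i=\{v:f_i(v)\neq g_i(v)\}$ be non-empty. Suppose that, for all $t\geq1$ and $v\in V$, at most $(2t)^s$ indices $i$ satisfy $v\in D_i$ and $|D_i|\leq t$. Then there is $\kappa:V\to[C]$ such that, for every $i$, the multisets $\{(f_i(v),\kappa(v)):v\in V\}$ and $\{(g_i(v),\kappa(v)):v\in V\}$ differ.
\end{lemma}

\begin{proof}
A random choice gives a set of values $Z_i$ such that $a_i=I(f_i\in Z_i)-I(g_i\in Z_i)$ is non-zero on at least half of $D_i$. Replace $D_i$ by the support of $a_i$, and $s$ by $2s$. It suffices to find $O_s(1)$ functions $\xi$ on $V$, each taking $O_s(1)$ values, such that every $a_i$ has $\langle a_i,\xi\rangle\neq0$ for one of them. Then $\kappa$ is the tuple of these functions.

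Let $T=T(s)$ be large. One function handles all the sets of size less than $T$. Choose its values one at a time from $\{0,\ldots,(2T)^s\}$; each $a_i$ forbids at most one value at the last point of its support. From now on consider only sets $D=D_i$ of size $t\geq T$.

We first construct $V=Y_0\supseteq Y_1\supseteq\cdots$ such that, for each of these sets,
\begin{equation}\label{eq:chain}
0.49^h\,t\leq|D\cap Y_h|\leq0.51^h\,t\qquad\text{whenever }h\leq0.9\log_2t.
\end{equation}
Given $Y_h$, keep each point independently with probability $1/2$. Each set for which \eqref{eq:chain} is still required has $n_D=|D\cap Y_h|\geq t^{0.07}$. Put $x_D=\exp(-10^{-4}n_D)$. By Hoeffding's inequality, the kept fraction of $D\cap Y_h$ is outside $[0.49,0.51]$ with probability at most $2x_D^2$. For large $T$, the sum of $x_D$ over the sets containing a given point is at most $10^{-5}$. The product in the local lemma is then at least $\exp(-2\cdot10^{-5}n_D)\geq2x_D$. So a suitable $Y_{h+1}$ exists.

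Say that $D$ has {\it scale} $h\in\{1,2,4,8,\ldots\}$ if $2^h\leq t<2^{2h}$. We handle the scales $1,4,16,\ldots$ by one function $\xi:V\to\{0,1\}^j$, where $j=30s+40$. A second function handles the scales $2,8,32,\ldots$ in the same way.

Start from $\xi=0$, and go through the scales that occur in increasing order. At scale $h$, resample $\xi$ uniformly on $Y_{h/2}$. A set $D_i$ of this scale contains at least $t^{0.48}$ resampled points, and $a_i=\pm1$ on it. So each coordinate of $\langle a_i,\xi\rangle$ has absolute value at most $2t^{0.13}$ with probability $O(t^{0.13-0.24})\leq t^{-0.1}$. This happens in all coordinates with probability at most $2^{-hj/10}$. Each of these events shares variables with at most $2^{(3s+2)h}$ others, so we can avoid all of them.

Later stages change $\xi$ only on $Y_{2h}$. By \eqref{eq:chain} at $\lfloor0.9\log_2t\rfloor$, this set contains at most $2t^{0.13}$ points of $D_i$. So $\langle a_i,\xi\rangle$ remains non-zero.
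\end{proof}

In our application a point may belong to arbitrarily many of the sets. The next lemma removes this obstacle by colouring both sides of an incidence relation.

Let $(V,c)$ be a structure, and let $N(v)\subseteq V$ be sets such that $c(v,x)$ records whether $x\in N(v)$. For $R\geq1$ put
$$
V_R=\{v:|N(v)|=R\},\qquad m_R(x)=|\{v\in V_R:x\in N(v)\}|.
$$
Let $M(v,x)=c(v,x)$ if $x\in N(v)$, and let $M(v,x)$ be a new symbol $0$ otherwise.

\begin{lemma}\label{lm:separate}
Let $\mathcal G$ be a graph on $V$, each of whose edges lies within some $V_R$. Suppose that, for all $R\geq1$ and $v\in V_R$,
\begin{itemize}
\item the degree of $v$ in $\mathcal G$ is at most $R\,m_R(x)$ for every $x\in N(v)$;
\item for every edge $vv'$, the rows $M(v,\cdot)$ and $M(v',\cdot)$ differ in at least $R/24$ places.
\end{itemize}
Then there is an enrichment $d$ with $d(v,v)\neq d(v',v')$ for every edge $vv'$.
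\end{lemma}

\begin{proof}
Let $t_R(x,y)$ be the number of $v\in V_R$ with $M(v,x)\neq M(v,y)$. Observe that
\begin{equation}\label{eq:close}
\text{if }0<t\leq m_R(x)/2,\text{ then at most $2R$ vertices $y$ satisfy }t_R(x,y)\leq t.
\end{equation}
Indeed, each such $y$ belongs to at least half of the sets $N(v)$, $v\in V_R$, that contain $x$.

Call $x,y$ {\it $R$-linked} if $x\in N(v)$ and $y\in N(v')$ for some edge $vv'$ in $V_R$. At most $R^2m_R(x)^2$ vertices are $R$-linked to $x$. Together with \eqref{eq:close}, this shows that, for $t>R$, at most $4t^4$ of them have $t_R(x,y)\leq t$.

Apply Lemma~\ref{lm:lll} to the pairs of columns $M(\cdot,x),M(\cdot,y)$, set to $0$ outside $V_R$, for all $R$ and all $R$-linked $x,y$ with $t_R(x,y)>R$. A vertex $v$ belongs to the difference set only if $v\in V_R$ and $N(v)$ contains $x$ or $y$. So it lies in at most $4t^5$ difference sets of size at most $t$. We obtain a colouring $\kappa_1$ such that the multisets
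$$
\ell_R(x)=\{(M(v,x),\kappa_1(v)):v\in V_R\}
$$
have the following property: $R$-linked vertices with $\ell_R(x)=\ell_R(y)$ satisfy $t_R(x,y)\leq R$.

An edge $vv'$ in $V_R$ {\it survives} if the multiset
\begin{equation}\label{eq:sig1}
\{(M(v,x),\ell_R(x)):x\in N(v)\}
\end{equation}
is the same for $v$ and $v'$. Suppose that it survives, that $x\in N(v)$, and that $M(v,x)\neq M(v',x)$. The element $(M(v,x),\ell_R(x))$ has the same multiplicity in both multisets. So there is $y\in N(v')$ with $\ell_R(y)=\ell_R(x)$ and $M(v',y)=M(v,x)\neq M(v,y)$. Consequently,
\begin{equation}\label{eq:switch}
t_R(x,y)\leq R,\text{ and the columns $x$ and $y$ differ both at $v$ and at $v'$.}
\end{equation}

Each $v\in V_R$ lies in at most $2R^3$ surviving edges. If some $x\in N(v)$ has $m_R(x)\leq2R$, this follows from the degree assumption. Otherwise, note that an $x$ as above exists for every surviving edge $vv'$, since $|N(v)|=|N(v')|$. There are at most $R$ choices of $x$, then $2R$ choices of $y$ by \eqref{eq:close}, and then $R$ choices of $v'$ by \eqref{eq:switch}.

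For $v\in V_R$ and $x\in N(v)$, call the entry $(v,x)$ {\it light} if $m_R(x)\leq2R$, or if $M(v,x)\neq M(v,y)$ for some $y$ with $t_R(x,y)\leq R$. By \eqref{eq:close}, a column has at most $2R^2$ light entries in $V_R$. Let $M^\circ$ be $M$ with all the other entries replaced by $0$. By \eqref{eq:switch}, the two rows of a surviving edge differ in $M^\circ$ wherever they differ in $M$.

Apply Lemma~\ref{lm:lll} to these pairs of rows of $M^\circ$. A point lies in at most $\sum_{R\leq24t}2R^2\cdot2R^3=O(t^6)$ difference sets of size at most $t$. We obtain a colouring $\kappa_2$ for which the multiset
\begin{equation}\label{eq:sig2}
\{(M^\circ(v,x),\kappa_2(x)):x\in V\}
\end{equation}
differs at the two ends of every surviving edge.

The definitions of \eqref{eq:sig1} and \eqref{eq:sig2} involve only $c,\kappa_1,\kappa_2$ and a bounded number of nested counts over a third vertex, with $m_R,t_R,\ell_R$ listed for all $R$ at once. So an enrichment records both multisets.
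\end{proof}

\subsection{Proof of Lemma~\ref{lm:determine}}\label{sc:determine}

Let $\Delta(v,w)=|\{x:c(v,x)\neq c(w,x)\}|$. This is a metric, and for $v\neq w$ the set being counted contains $v$ and $w$. Define
$$
r(v)=\min_{w\neq v}\Delta(v,w),\qquad B(v)=\{y:\Delta(v,y)\leq2r(v)\},\qquad b(v)=|B(v)|,
$$
$$
N(v)=\{x\neq v:\ c(y,x)\neq c(v,x)\text{ for at least $b(v)/4$ vertices }y\in B(v)\}.
$$
Double counting gives $R(v):=|N(v)|\leq8r(v)$. Let $m(v)=\min_{x\in N(v)}m_{R(v)}(x)$, with $m(v)=\infty$ if $N(v)$ is empty. All these quantities are recorded after a bounded number of refinements, and we apply Lemma~\ref{lm:separate} to the refined structure.

Suppose first that $r(v)=2$, and take $w$ with $\Delta(v,w)=2$. If $x\neq v$ has $\Delta(w,x)=2$ and $c(w,x)=c(w,v)$, then $c(v,x)=c(w,x)=c(w,v)=c(x,v)$. So this label is symmetric, and $v,w,x$ are mutual twins, which is excluded. Thus $w$ determines $v$ after one refinement.

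Now let $r(v)\geq3$, and write $r,b,R,m$ for the parameters of $v$. We define a vertex $w(v)\neq v$, and the {\it rivals} of $v$ among the other vertices with the same four parameters.
\begin{itemize}
\item If $R=0$ or $b\leq Rm$, choose $w(v)$ at distance $r$ from $v$. Call $v'$ a rival if $\Delta(v,v')\leq2r$.
\item Otherwise, choose $w(v)\in N(v)$ with $m_R(w(v))=m$. Call $v'$ a rival if $N(v)\cap N(v')$ contains some $x$ with $m_R(x)=m$.
\end{itemize}
Rivalry is symmetric. In both cases $v$ has at most $b$ rivals, and at most $Rm$ rivals if $R\geq1$. Every $v'\neq v$ that has the same refined label from $w(v)$ as $v$ is a rival of $v$. It therefore suffices to find an enrichment $d$ with $d(v,v)\neq d(v',v')$ for all rivals.

For the rivals with $|B(v)\setminus B(v')|\geq b/2$, apply Lemma~\ref{lm:separate} to the sets $B(v)$.

For the remaining rivals, $|B(v)\cap B(v')|>b/2$. There are at least $r-2$ vertices $x\notin\{v,v'\}$ with $c(v,x)\neq c(v',x)$. At such an $x$, every $y\in B(v)\cap B(v')$ disagrees with $v$ or with $v'$, so $x\in N(v)\cup N(v')$. Hence $R\geq1$, and the rows of $M$ for $v$ and $v'$ differ in at least $r-2\geq r/3\geq R/24$ places. So Lemma~\ref{lm:separate} applies to the sets $N(v)$. Combining the two enrichments completes the proof. \qed

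\section{Unordered pairs}\label{sc:swaps}

An admissible measure tests the adjacency of two vertices only after giving them the same colour. This reflects the voter dynamics, in which an interaction leaves two vertices with the same opinion. In this section we show that the lost order can be recovered except inside certain simple subgraphs, and we deduce Theorem~\ref{th:iso}.

Write $\adj(v,w)\in\{0,1\}$ for adjacency. A pair $vw$ is {\it bad} for a bijection $\pi$ between two graphs if $\adj(v,w)\neq\adj(\pi v,\pi w)$. Write $\pi\equiv\pi'$ if $\pi'$ is obtained from $\pi$ by a sequence of swaps $\pi\mapsto\pi\circ(v\,w)$ of currently bad pairs. This is a variant of the friends-and-strangers puzzle~\cite{DK}. A signed measure $z$ is {\it alternating} if $\sgn(\pi)z(\pi)$ is constant on the classes of $\equiv$.

Let $z$ be $q$-admissible, and let $\chi,\chi'$ be $p$-colourings of the complements of sets $X,X'$, where $p+|X|\leq q$. Restrict $z$ to the event that $X\to X'$ and $\chi'\pi=\chi$ off $X$, and push it forward to the bijections $X\to X'$. We call the result a {\it local measure}. It is alternating: give a bad pair a common new colour, and give every other vertex of $X$ its own new colour.

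A {\it module} is a set $M$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it. For distinct $v,w,x$, the pair $vw$ {\it forces} $vx$ if $\adj(v,w)=\adj(v,x)\neq\adj(w,x)$. Forcing generates an equivalence relation on pairs, whose classes we call {\it forcing classes}. We need two classical results.
\begin{itemize}
\item (Gallai~\cite{Gallai}) Let $F$ have at least two vertices, and let $F$ and its complement be connected. Then the maximal proper modules partition $V(F)$. The edges between different parts form one forcing class, which covers $V(F)$, and so do the non-edges between different parts. The quotient graph and its complement are connected, so by~\cite{Seinsche} there is an induced four-vertex path with its vertices in different parts.
\item (Kelly~\cite{Kelly}; see~\cite{BH}) A disconnected graph on at least three vertices is determined by the multiset of isomorphism types of its vertex-deleted subgraphs.
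\end{itemize}

\subsection{Moving a bad pair}

\begin{lemma}\label{lm:slide}
Let $F,F'$ be graphs with equally many vertices.
\begin{enumerate}
\item If $vw$ is bad for $\pi$ and forces $vx$, then $\pi\equiv\pi\circ(w\,x)$.
\item Let $e$ be a pair in $F$ whose forcing class covers $V(F)$, and let $e'$ be a pair in $F'$ of the opposite adjacency. Then $V(F)\setminus e$ splits into at most two sets such that $\pi\equiv\pi\circ(y\,y')$ whenever $\pi(e)=e'$ and $y,y'$ lie in the same set. One set suffices if $e$ is the middle edge of an induced four-vertex path in $F$ or in its complement.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Complementing both graphs if necessary, assume that $vw$ and $vx$ are edges. Write $(\pi v,\pi w,\pi x)=(a,b,t)$, so that $a\not\sim b$. If $t\sim b$, then $wx$ is bad and we are done. Otherwise use the swaps
\begin{align*}
(a,b,t)\mapsto(b,a,t)\mapsto(t,a,b)\mapsto(a,t,b)&\qquad\text{if }t\not\sim a,\\
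(a,b,t)\mapsto(b,a,t)\mapsto(b,t,a)\mapsto(a,t,b)&\qquad\text{if }t\sim a.
\end{align*}

2. For a pair $f$ in the class of $e$ and $y,y'\notin f$, write $y\approx_fy'$ if $\pi\equiv\pi\circ(y\,y')$ for every $\pi$ with $\pi(f)=e'$. This is an equivalence relation. Let $f=vw$ force $g=vx$, and let $\tau=(w\,x)$. By part 1, $\tau$ carries $\approx_f$ to $\approx_g$. We note two rules, for $y\notin\{v,w,x\}$.

(a) {\it If $y$ is adjacent to exactly one of $w,x$, then $x\approx_fy$.} Indeed, either $xy$ is bad for $\pi$, or $wy$ is bad for $\pi\tau$. In the latter case $\pi\equiv\pi\tau\equiv\pi\tau(w\,y)=\pi(x\,y)\tau\equiv\pi(x\,y)$.

(b) {\it If $vw$ also forces $vy$, then $x\approx_fy$.} If (a) does not apply, then $vx$ forces $vy$. Apply part 1 along $vw,vx,vy,vw$, and use $(w\,x)(x\,y)(y\,w)=(x\,y)$.

Call $y\notin f$ {\it active at $f$} if $f$ forces a pair containing $y$. By (b), the active vertices lie in at most two classes of $\approx_f$, one for each end of $f$.

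We claim that every vertex $y$ active at $g$ is $\approx_g$-equivalent to the $\tau$-image of a vertex active at $f$. The vertex $w=\tau x$ is such an image, so let $y\neq w$. If $g$ forces $vy$, then $y\approx_gw$ by (b). If $g$ forces $xy$ and $\adj(w,y)\neq\adj(x,y)$, then $y\approx_gw$ by (a). In the remaining case $f$ forces $wy$, so $y=\tau y$ is active at $f$. This proves the claim.

Given $y\notin e$, follow a chain of forcings from $e$ until it first contains $y$. At the preceding pair $y$ is active, and all the transpositions up to that pair fix $y$. By the claim, $y$ is $\approx_e$-equivalent to a vertex active at $e$. So $\approx_e$ has at most two classes. If $e$ is the middle edge of an induced path, then the two ends of the path are active through different ends of $e$, and they are equivalent by (a).
\end{proof}

\begin{lemma}\label{lm:alt}
Two finite graphs $F,F'$ with an alternating measure $z$ of non-zero total mass are isomorphic.
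\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices. The case $n\leq2$ is clear. If $z(v\to v')\neq0$, then $F-v\cong F'-v'$ by induction. By counting, $F$ and $F'$ have the same vertex-deleted subgraphs. So Kelly's theorem applies if $F$ or its complement is disconnected.

Otherwise let $M_1,\ldots,M_k$ be the maximal proper modules of $F$. Call a pair {\it crossing} if it meets two of them, and call $\pi$ {\it faithful} if no crossing pair is bad for it. For a pair $e'$ in $F'$, let $Z(e')$ be the set of all $\pi$ for which $\pi^{-1}(e')$ is crossing and bad. By Gallai's theorem and part 1 of Lemma~\ref{lm:slide}, we can move this bad pair to the middle edge of a fixed induced path in $F$ or its complement. By part 2, and since the bad pair itself may be swapped, $Z(e')$ lies in one class of $\equiv$.

If two pairs $e',f'$ share a vertex, then $Z(e')$ and $Z(f')$ intersect, because an induced four-vertex path contains two pairs with a common vertex and any prescribed adjacencies. Hence all unfaithful bijections are equivalent, and $z=\lambda\sgn$ on them for some $\lambda$. Since the signs of all bijections sum to zero,
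$$
0\neq\sum_\pi z(\pi)=\sum_{\pi\text{ faithful}}\big(z(\pi)-\lambda\sgn\pi\big).
$$
So a faithful bijection exists, and it is an isomorphism if all the $M_i$ are singletons. Otherwise, the faithful bijections form a union of cosets $\pi\prod_i\Sym(M_i)$, on each of which the signs sum to zero. Some coset therefore has non-zero mass. Restricting $z$ to it and pushing forward to $M_i$ gives $F[M_i]\cong F'[\pi M_i]$ by induction. These isomorphisms combine to an isomorphism from $F$ to $F'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:iso}}

Take $q_1$ from Theorem~\ref{th:pseudo}, and put
$$
p=2^{13}q_1,\qquad K=2p+2,\qquad q=p+K+2.
$$
Let $z$ be $q$-admissible for graphs $G,G'$ on $V,V'$. Call a pair in $G$ {\it long} if its forcing class covers more than $K$ vertices. Call a set $M\subseteq V$ {\it basic} if all components of $G[M]$, or all components of its complement, have at most $K$ vertices.

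\begin{claim}\label{cl:two}
Let $\chi,\chi'$ be $p$-colourings.
\begin{enumerate}
\item If $vw$ is long and $z(\chi\to\chi',v\to v',w\to w')\neq0$, then $\adj(v,w)=\adj(v',w')$.
\item If $M$ is basic and $z(M\to M',\ \chi'\pi=\chi\text{ off }M)\neq0$, then $G[M]\cong G'[M']$.
\end{enumerate}
\end{claim}

\begin{proof}
1. Suppose that the adjacencies differ. Adding one vertex at a time, find a set $U\supseteq\{v,w\}$ of size $K+1$ that is covered by the forcing class of $vw$ in $G[U]$. Split the event according to the image $U'$ of $U$, and consider the local measure on the bijections $U\to U'$. Since $|U\setminus\{v,w\}|=2p+1$, one of the two sets in Lemma~\ref{lm:slide} contains distinct vertices $y,y'$ of the same colour. The involution $\pi\mapsto\pi\circ(y\,y')$ preserves the event and changes the sign of the local measure. So the event has measure zero, a contradiction.

2. Call the event $E$, and let $j\leq K+1$. Consider the matrix $z(E,X\to X')$, indexed by the $j$-subsets of $M$ and $M'$. Its entries are total masses of local measures, with one more colour used for $M\setminus X$. By Lemma~\ref{lm:alt} and counting, $G[M]$ and $G'[M']$ contain equally many induced copies of each graph on at most $K+1$ vertices. Complementing if necessary, assume that the components of $G[M]$ have at most $K$ vertices. Then neither graph has a connected induced subgraph on $K+1$ vertices. The counts now determine the number of components of each isomorphism type, by downward induction on its size.
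\end{proof}

The set $V$ can be partitioned into basic modules so that every pair meeting two parts is long. We see this by induction. If $|V|\leq K$, take one part. If $G$ is disconnected, put all its components with at most $K$ vertices into one part, and partition each of the others by induction. This works because the pairs between two given components lie in one forcing class. A disconnected complement is handled in the same way. In the remaining case, partition each maximal proper module and use Gallai's theorem.

Fix such a partition {\it with the fewest parts}. Replace $z(\pi)$ by the average of $z(\pi h)$ over all permutations $h$ that preserve every part. The total mass does not change, and for all $p$-colourings the new measure has the following two properties.
\begin{itemize}
\item[(P1)] If $v,w$ lie in different parts and $z(\chi\to\chi',v\to v',w\to w')\neq0$, then $\adj(v,w)=\adj(v',w')$.
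\item[(P2)] If $M$ is a part and $z(\chi\to\chi',M\to M')\neq0$, then $G[M]\cong G'[M']$.
\end{itemize}
Property (P1) follows from Claim~\ref{cl:two}, since every $h$ preserves adjacency between parts. For (P2), invariance under $\Sym(M)$ shows that dropping the colour conditions inside $M$ multiplies the measure by a positive number. The result is an average of values of the old measure on events of the kind in part 2 of the claim.

Let $T$ contain one vertex of each part, and let $M(t)$ be the part of $t\in T$. The {\it type} of a vertex says whether its part induces a disconnected graph, the complement of a disconnected graph, or neither. Let $\kappa$ be the $6$-colouring that gives the type and membership in $T$. Choose $\kappa'$ with $z(\kappa\to\kappa')\neq0$, and restrict $z$ to this event. This defines a set $T'\subseteq V'$, and types on $V'$.

Every event below is given by a pair of $q_1$-colourings and at most ten further {\it conditions} of the form $v\to v'$ or $X\to X'$. Since $6\cdot2^{10}q_1\leq p$, properties (P1) and (P2) apply to it. For $t'\in T'$, a {\it $t'$-module} is a module of $G'$ that meets $T'$ exactly in $t'$ and whose vertices all have the same type.

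\begin{claim}\label{cl:module}
Suppose that an event of non-zero measure has at most four conditions, including $t\to t'$ and $M(t)\to M'$, where $t\in T$. Then $M'$ is a $t'$-module, and it contains every $t'$-module.
\end{claim}

\begin{proof}
Write $M=M(t)$. Given $y'\notin M'$ and $x'\in M'$, extend the event by $y\to y'$ and $x\to x'$. By (P1),
$$
\adj(y',x')=\adj(y,x)=\adj(y,t)=\adj(y',t').
$$
So $M'$ is a module. It is a $t'$-module because the bijections respect $\kappa$.

Suppose that a $t'$-module $N'$ contains a vertex $x'\notin M'$. Extend the original event by $x\to x'$. Let $M_2=M(t_2)\neq M$ be the part of $x$, and extend further by $t_2\to t_2'$ and $M_2\to M_2'$. As above, $M_2'$ is a module. It contains $x'$ and $t'_2$ but not $t'$, whereas $N'$ contains $x'$ and $t'$ but not $t_2'$.

Complementing both graphs if necessary, assume that $t'\not\sim t_2'$. Then $t'$ has no neighbour in $M_2'$, and so no vertex of $M_2'\setminus N'$ has a neighbour in $N'$. Thus $G'[M_2']$ is disconnected, and by (P2) so is $G[M_2]$. As $x'$ and $t'$ have the same type, $G[M]$ is disconnected too. A basic set inducing a disconnected graph has all its components of size at most $K$. Since $t\not\sim t_2$ by (P1), the set $M\cup M_2$ is basic.

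For $s\in T\setminus\{t,t_2\}$, extend the event by $s\to s'$. Then $s'\notin N'\cup M_2'$, so $\adj(s',t')=\adj(s',x')=\adj(s',t_2')$. By (P1), $\adj(s,t)=\adj(s,t_2)$. Hence $M\cup M_2$ is a basic module, which contradicts the choice of the partition.
\end{proof}

By extension, every $t'\in T'$ occurs in an event as in Claim~\ref{cl:module}. So there is a largest $t'$-module, which we call $M'(t')$. Any two of these sets occur in one event as the images of different parts, so they are pairwise disjoint.

Make $T$ a structure by labelling pairs of distinct vertices by their adjacency, and each $t$ by the isomorphism type of $G[M(t)]$. Do the same on $T'$, using the sets $M'(t')$. By (P1), (P2) and Claim~\ref{cl:module}, the push-forward of $z$ is a $q_1$-pseudo-isomorphism between these structures. Theorem~\ref{th:pseudo} gives an isomorphism $f:T\to T'$. Choose isomorphisms $G[M(t)]\to G'[M'(f(t))]$ for all $t\in T$. Their images are disjoint modules, so together they embed $G$ as an induced subgraph of $G'$. Since $|V|=|V'|$, the graphs are isomorphic. \qed

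\section{Remarks and further questions}

\subsection{Fewer opinions}

The main remaining question is whether Theorem~\ref{th:main} holds for $q=2$. Lemma~\ref{lm:control} needs only three opinions, so the size of $q_0$ comes entirely from Theorem~\ref{th:iso}. If that theorem holds with two colours, then three opinions determine every graph. Our proof also gives no useful bound on the observation time. How long must one watch in order to identify a graph on $n$ vertices?

\subsection{Global control}

Step 3 of the proof of Lemma~\ref{lm:control}, combined with Theorem~\ref{th:iso}, has the following consequence. Fix $q$ as in that theorem. For a finite graph, consider the matrices $\sum_ve_v^{ab}$ and $\sum_{vw\in E}e_v^{aa}e_w^{aa}$ on its $q$-colourings. The diagonal entries of their products at a constant colouring form a complete isomorphism invariant. This is an analogue, for $q$-level systems with arbitrary global fields, of Szegedy's conjecture that QAOA energies distinguish all graphs~\cite{Szegedy,BM}. It does not imply that conjecture, which concerns qubits.

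\subsection{Other models}

We used that the vertices update one at a time, so the argument does not cover the synchronous model of~\cite{BHZ}. In Step 2 of the proof of Lemma~\ref{lm:control} we also used that the rates are affine in the opinions of the neighbours. Sections~\ref{sc:pseudo} and~\ref{sc:swaps} do not depend on the dynamics. An analogue of Lemma~\ref{lm:control} for the Glauber dynamics of the Potts model would therefore give an analogue of Theorem~\ref{th:main}.

\begin{thebibliography}{99}
\small

\bibitem{AS} N. Alon, J. Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BM} S. Beasley, A. Montanaro, Testing graph isomorphism using simple quantum circuits, arXiv:2610.19962.

\bibitem{BHZ} I. Benjamini, H. Helman Tov, M. Zhukovskii, Global information from local observations of the noisy voter model on a graph, arXiv:2207.01224.

\bibitem{BKL} I. Benjamini, G. Kozma, L. Lov\'asz, D. Romik, G. Tardos, Waiting for a bat to fly by (in polynomial time), {\it Combin. Probab. Comput.} 15 (2006).

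\bibitem{BL} I. Benjamini, L. Lov\'asz, Global information from local observation, {\it Proc. FOCS}, 2002.

\bibitem{BH} J. A. Bondy, R. L. Hemminger, Graph reconstruction: a survey, {\it J. Graph Theory} 1 (1977).

\bibitem{BBBG} D. Burgarth, S. Bose, C. Bruder, V. Giovannetti, Local controllability of quantum networks, {\it Phys. Rev. A} 79 (2009).

\bibitem{CL} P. Caddeo, E. Lubetzky, The noisy voter model with general initial conditions, arXiv:2507.16188.

\bibitem{CFI} J.-Y. Cai, M. F\"urer, N. Immerman, An optimal lower bound on the number of variables for graph identification, {\it Combinatorica} 12 (1992).

\bibitem{DK} C. Defant, N. Kravitz, Friends and strangers walking on graphs, arXiv:2009.05040.

\bibitem{EH} R. Egrot, R. Hirsch, Seurat games on Stockmeyer graphs, {\it J. Graph Theory} 99 (2022).

\bibitem{Gallai} T. Gallai, Transitiv orientierbare Graphen, {\it Acta Math. Acad. Sci. Hungar.} 18 (1967).

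\bibitem{Goldberg} M. K. Goldberg, A nonfactorial algorithm for testing isomorphism of two graphs, {\it Discrete Appl. Math.} 6 (1983).

\bibitem{GW} R. Goodman, N. Wallach, {\it Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{GM} B. Granovsky, N. Madras, The noisy voter model, {\it Stochastic Process. Appl.} 55 (1995).

\bibitem{GO} M. Grohe, M. Otto, Pebble games and linear equations, {\it J. Symb. Log.} 80 (2015).

\bibitem{IAK} H. Ito, S.-I. Amari, K. Kobayashi, Identifiability of hidden Markov information sources and their minimum degrees of freedom, {\it IEEE Trans. Inform. Theory} 38 (1992).

\bibitem{Kelly} P. J. Kelly, A congruence theorem for trees, {\it Pacific J. Math.} 7 (1957).

\bibitem{LPS} M. Lichter, I. Ponomarenko, P. Schweitzer, Walk refinement, walk logic, and the iteration number of the Weisfeiler--Leman algorithm, {\it Proc. LICS}, 2019.

\bibitem{Nguyen} T.-M. Nguyen, Graph reconstruction from the colours observed along a random walk, arXiv:2612.09407.

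\bibitem{Seinsche} D. Seinsche, On a property of the class of $n$-colorable graphs, {\it J. Combin. Theory Ser. B} 16 (1974).

\bibitem{Szegedy} M. Szegedy, What do QAOA energies reveal about graphs?, arXiv:1912.12277.

\end{thebibliography}

\end{document}
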